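\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Functional Laws\\ for Trimmed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchmann, Ipsen and Maller proved functional limit theorems for a L\'evy process attracted to a stable law, after lookback, asymmetrical or modulus trimming of its jumps. We derive all three from one elementary lemma, which says that a small perturbation of a path preserves the strict order among its large jumps. The same lemma shows that a trimming operator is $J_1$-continuous at a path exactly when the trimmed path does not depend on how ties are broken. The only probabilistic fact needed about the limit is that independent draws from a continuous distribution are almost surely distinct.
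\end{abstract}

\section{Introduction}\label{intro}

A process is ``trimmed'' when a fixed number of its largest jumps are taken out of it. This is the continuous time counterpart of discarding the extreme terms of a sample sum, and in insurance it describes the passing of the largest claims to a reinsurer. For L\'evy processes observed at a single time, distributional representations were given by Buchmann, Fan and Maller \cite{BFM}, and convergence to trimmed stable laws was studied by Fan \cite{Fan}.

The pathwise theory is due to Buchmann, Ipsen and Maller \cite{BIM} (``BIM'' below). Their Theorem 3.1 states that functional convergence to a stable process survives three kinds of trimming. They prove continuity separately for each kind of operator, in two cases through an analysis of the accumulation points of record times, and reach higher orders of trimming by iteration. They then exclude ties in the limit process using a Gamma representation of its ordered jumps. For modulus trimming this step also involves nested random partitions of the time axis and the compensation formula.

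One of the three cases is already known to be easy. The running sum of the $r$ largest positive jumps is a Lipschitz function of the path; see Proposition 2.2 of BIM, and Lemma 3.2 of Albrecher, Chen, Vatamidou and Zwart \cite{ACVZ} for a direct argument. No such bound can hold for lookback or signed modulus trimming, since those operators have discontinuities. For these two cases we know of no proof other than that of BIM.

Here we treat all kinds and orders of trimming at once. List the jump times in decreasing order of jump size. Each trimmer decides whether to remove a jump by looking only at its entry and those ahead of it. Nearby paths have lists with the same beginning, and the rest of a list contributes at most $r$ small terms. This is Lemma \ref{stab}, the one estimate on which the proof rests. It needs no record times and no induction, and it leaves only the question of ties over the whole interval $[0,1]$, which is immediate.

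Several ingredients are borrowed. From BIM we take the operators, the use of the continuous mapping theorem, the passage from uniform to $J_1$-continuity by a time change, and the idea of detecting a discontinuity by enlarging a tied jump. Their Lemma 4.1 uses the gap below the largest jump at a fixed time, whereas we use all the gaps above a given level together. That an atomless L\'evy measure produces no ties is standard, and is used for instance by Ipsen, Kevei and Maller \cite{IKM}.

Section \ref{ops} defines the operators and states the continuity criterion, and Section \ref{laws} states the functional laws. Their proofs are in Sections \ref{pf2} and \ref{pf3}. Section \ref{reins} records the consequence for ruin times.

\section{Trimming Operators on Skorokhod Space}\label{ops}

Let $\DD$ be the space of real \cadlag\ functions on $[0,1]$, with sup norm $\|\cdot\|$, and let $\Lambda$ be the set of increasing homeomorphisms of $[0,1]$, with identity $I$. The $J_1$-topology is metrisable, and $x_n\to x$ in it when
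\[
\|\lambda_n-I\|\to0\quad\text{and}\quad\|x_n\circ\lambda_n-x\|\to0\quad\text{for some }\lambda_n\in\Lambda .
\]
Write $\Delta x(s)=x(s)-x(s-)$, with $\Delta x(0)=0$. For each $\eps>0$, a path in $\DD$ has only finitely many jumps of modulus at least $\eps$. For these facts see Billingsley \cite[Section 12]{Bill}.

\subsection{Rankings}

Fix one of the three functions
\[
h(\xi)=\xi\vee0,\qquad h(\xi)=\xi\wedge0,\qquad h(\xi)=\xi ,
\]
according as positive jumps, negative jumps or jumps of both signs are to be removed. Put $d_x(s)=h(\Delta x(s))$, and note that
\begin{equation}\label{lip}
\|d_y-d_x\|\le 2\|y-x\|,\qquad x,y\in\DD .
\end{equation}
A \emph{ranking} of $x$ is a list $\sigma=(s_1,s_2,\ldots)$, empty, finite or infinite, of all the times at which $d_x\neq0$, each appearing once, such that
\[
|d_x(s_1)|\ge|d_x(s_2)|\ge\cdots .
\]
Two different times are \emph{tied} if $|d_x|$ has the same nonzero value at both. Rankings exist, since each set $\{|d_x|\ge\eps\}$ is finite, and they differ only in the order of tied times.

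\subsection{Global and Lookback Trimmers}

Fix $r\in\NN$. Given a ranking $\sigma$ and $\tau\in[0,1]$, select a set $A^\sigma_\tau$ of at most $r$ times by one of two rules.
\begin{itemize}
\item[(G)] \emph{Global (``trim as you go''):} strike out the entries later than $\tau$, then take the first $r$ of those that remain.
\item[(L)] \emph{Lookback:} take the first $r$ entries, then strike out those later than $\tau$.
\end{itemize}
If fewer than $r$ entries are available, take them all. The two rules share the following property:
\begin{equation}\label{prefix}
\text{whether $s_k\in A^\sigma_\tau$ depends only on which of $s_1,\ldots,s_k$ are at most $\tau$.}
\end{equation}
The amount removed at time $\tau$ is
\[
V^\sigma x(\tau)=\sum_{s\in A^\sigma_\tau}d_x(s).
\]
Following BIM, we break ties by listing later times first under (G), and earlier times first under (L). With this \emph{standard} ranking we write $Vx$ for $V^\sigma x$, and call
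\[
Tx=x-Vx
\]
the \emph{trimmer} determined by $h$, $r$ and the rule. Order $r=0$ will mean no trimming.

Rule (G) gives the one-sided trimmers and, for $h(\xi)=\xi$, the signed modulus trimmer. Subtracting both the positive and the negative one-sided amounts, with possibly different orders, gives the \emph{asymmetrical trimmer}. Rule (L) gives the record time trimmers of BIM, which delete the earliest largest jump $r$ times in succession.

\begin{prop}\label{welldef}
For every ranking $\sigma$ of $x\in\DD$ we have $V^\sigma x\in\DD$. The map $T:\DD\to\DD$ is Borel.
\end{prop}

\noindent{\bf Proof of Proposition \ref{welldef}:}\
The finite set $F=\{|d_x|\ge\eps\}$ is an initial block of $\sigma$. By \eqref{prefix}, its contribution to $V^\sigma x(\tau)$ is a right-continuous step function of $\tau$. The other terms total at most $r\eps$ in modulus. So $V^\sigma x$ is a uniform limit of elements of $\DD$.

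For the standard ranking, the contribution of $F$ is a Borel function of the successive times and sizes of the jumps of modulus at least $\eps$, and hence of $x$. Letting $\eps\downarrow0$ shows that $x\mapsto Tx(\tau)$ is Borel for each $\tau$. The evaluation maps generate the Borel $\sigma$-field of $\DD$ \cite[Theorem 12.5]{Bill}, so $T$ is Borel. \halmos

\subsection{Continuity}

The following theorem is proved in Section \ref{pf2}. Its condition (b) implies what BIM call joint $J_1$-continuity.

\begin{theorem}\label{cont}
Let $T$ be any of the trimmers $x\mapsto x-Vx$, and let $x\in\DD$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $V^\sigma x$ is the same for all rankings $\sigma$ of $x$;
\item[\rm(b)] if $x_n\in\DD$, $\lambda_n\in\Lambda$ and $\|x_n\circ\lambda_n-x\|\to0$, then $\|(Tx_n)\circ\lambda_n-Tx\|\to0$;
\item[\rm(c)] $T$ is $J_1$-continuous at $x$.
\end{enumerate}
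\end{theorem}

\begin{cor}\label{cases}
{\rm(i)} The one-sided global trimmers and the asymmetrical trimmers satisfy {\rm(b)} at every $x\in\DD$.

{\rm(ii)} The signed modulus trimmer of order $1$ is $J_1$-continuous at $x$ if and only if, for every $\tau$, the nonzero jumps of largest modulus in $[0,\tau]$ all have the same sign.

{\rm(iii)} A lookback trimmer of order $r$ is $J_1$-continuous at $x$ if and only if a ranking of $x$ has at most $r$ entries or satisfies $|d_x(s_r)|>|d_x(s_{r+1})|$.

{\rm(iv)} If the nonzero jumps of $x$ have distinct moduli, every trimmer satisfies {\rm(b)} at $x$.
\end{cor}

\noindent{\bf Proof of Corollary \ref{cases}:}\
(i) In the one-sided case $V^\sigma x(\tau)$ is, up to a fixed sign, the sum of the $r$ largest values of $|d_x|$ on $[0,\tau]$, so (a) holds. An asymmetrical trimmer has the form $T_+x+T_-x-x$ with $T_\pm$ one-sided, and so inherits (b).

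(ii) As $\sigma$ varies, $V^\sigma x(\tau)$ runs through the jumps of largest modulus in $[0,\tau]$.

(iii) The function $V^\sigma x=\sum_{k\le r}d_x(s_k){\bf 1}_{[s_k,1]}$ determines, and is determined by, the set of the first $r$ entries of $\sigma$.

(iv) For each $h$ there is only one ranking. \halmos

\begin{remark}
Condition (b) is preserved under composition. Hence (ii) and (iii) contain Theorems 2.1 and 2.2 of BIM, including their statements about iterates. The necessity in (ii) goes beyond those theorems, and so does (iii) for $r\ge2$, where ties within the first $r$ places turn out to be harmless.
\end{remark}

\section{Functional Laws for L\'evy Processes}\label{laws}

Let $X=(X_v)_{v\ge0}$ be a real \cadlag\ L\'evy process with $X_0=0$. Among its jumps on $[0,v]$, let $\Delta X^{(i)}_v$ be the $i$th largest positive jump, and let $\Delta X^{(j),-}_v$ be the $j$th largest magnitude of a negative jump. Let $\wt{\Delta X}{}^{(i)}_v$ be the $i$th largest jump in modulus, taken with its sign, later jumps having priority at a tie. Missing jumps count as $0$. The asymmetrically trimmed and modulus trimmed processes are
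\[
{}^{(r,q)}X_v=X_v-\sum_{i=1}^r\Delta X_v^{(i)}+\sum_{j=1}^q\Delta X_v^{(j),-},
\qquad
{}^{(r)}\wt X_v=X_v-\sum_{i=1}^r\wt{\Delta X}{}^{(i)}_v .
\]
For a horizon $t>0$, let $({}^{(r)}X^R_{\tau t})_{0\le\tau\le1}$ be the result of applying the positive lookback trimmer of order $r$ to $(X_{\tau t})_{0\le\tau\le1}$.

Suppose that there are nonrandom $a_t\in\RR$ and $b_t>0$ such that, as $t\downarrow0$ or as $t\to\infty$,
\begin{equation}\label{hyp}
\III_t:=\left(\frac{X_{\tau t}-\tau a_t}{b_t}\right)_{0\le\tau\le1}\todr Y=(Y_\tau)_{0\le\tau\le1}\quad\text{in }(\DD,J_1),
\end{equation}
where $Y$ is a stable L\'evy process of index $\alpha\in(0,2]$. This is the hypothesis made in BIM. It holds whenever $X$ is in the domain of attraction of a stable law, because convergence of L\'evy processes in law at time $1$ implies their convergence in $\DD$ \cite[Theorem 15.17]{Kall}. The trimmed versions of $Y$ are defined as for $X$, with horizon $1$.

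\begin{theorem}[Buchmann, Ipsen and Maller]\label{main}
Assume \eqref{hyp}, and let $r,q\in\NN\cup\{0\}$. With the same $a_t$ and $b_t$, and in the same limit for $t$, the following hold in $(\DD,J_1)$:
\begin{align*}
{\rm(i)}\quad&\left(\frac{{}^{(r)}X^R_{\tau t}-\tau a_t}{b_t}\right)_{0\le\tau\le1}\todr\big({}^{(r)}Y^R_\tau\big)_{0\le\tau\le1};\\
{\rm(ii)}\quad&\left(\frac{{}^{(r,q)}X_{\tau t}-\tau a_t}{b_t}\right)_{0\le\tau\le1}\todr\big({}^{(r,q)}Y_\tau\big)_{0\le\tau\le1};\\
{\rm(iii)}\quad&\left(\frac{{}^{(r)}\wt X_{\tau t}-\tau a_t}{b_t}\right)_{0\le\tau\le1}\todr\big({}^{(r)}\wt Y_\tau\big)_{0\le\tau\le1}.
\end{align*}
\end{theorem}

\begin{remark}
The infinite activity assumptions on $X$ in BIM are not needed, and $Y$ may have jumps of one sign only, or none. Since one sequence of time changes serves all trimmers in Theorem \ref{cont}(b), the proof also gives joint convergence of any finite family of trimmed paths, in the $J_1$-topology for vector valued functions.
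\end{remark}

\section{Proofs for Section \ref{ops}}\label{pf2}

Keep $h$, $r$ and the rule fixed.

\begin{lemma}\label{stab}
Given $x\in\DD$ and $\eps>0$, there is a $\delta>0$ with the following property. If $y\in\DD$, $\|y-x\|<\delta$ and $\rho$ is a ranking of $y$, then
\[
\|V^\rho y-V^\sigma x\|\le3r\eps\quad\text{for some ranking $\sigma$ of $x$.}
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{stab}:}\
Let $F=\{s:|d_x(s)|\ge\eps\}$. This set is finite, and the values of $|d_x|$ can accumulate only at $0$. So there is a $\gamma\in(0,\eps]$ such that every positive difference $|d_x(s)|-|d_x(u)|$, with $s\in F$ and $u\in[0,1]$, is at least $\gamma$. Take $\delta=\gamma/4$. By \eqref{lip} we have $\|d_y-d_x\|<\gamma/2$, and therefore
\begin{equation}\label{order}
s\in F,\quad|d_x(s)|>|d_x(u)|\quad\Longrightarrow\quad|d_y(s)|>|d_y(u)| .
\end{equation}
This applies in particular to every $u\notin F$, including $u=0$, where $d_y$ vanishes. Thus $\rho$ begins with the points of $F$, in an order along which $|d_x|$ is nonincreasing. Extend this initial block to a ranking $\sigma$ of $x$.

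By \eqref{prefix}, $A^\rho_\tau\cap F=A^\sigma_\tau\cap F$ for every $\tau$. Hence
\[
V^\rho y(\tau)-V^\sigma x(\tau)
=\sum_{s\in A^\rho_\tau}\big(d_y(s)-d_x(s)\big)
+\sum_{s\in A^\rho_\tau\setminus F}d_x(s)
-\sum_{s\in A^\sigma_\tau\setminus F}d_x(s).
\]
Each of the three sums has at most $r$ terms, and each term has modulus less than $\eps$. \halmos

\medskip
\noindent{\bf Proof of Theorem \ref{cont}:}\
(a)$\Rightarrow$(b). Put $y_n=x_n\circ\lambda_n$, so that $\|y_n-x\|\to0$. Lemma \ref{stab} and (a) give $\|Ty_n-Tx\|\to0$. A time change preserves the sizes of the jumps and their order in time, so $Ty_n=(Tx_n)\circ\lambda_n$.

(b)$\Rightarrow$(c). This is the definition of $J_1$-convergence.

(c)$\Rightarrow$(a). (This implication is not used for Theorem \ref{main}.) Given a ranking $\sigma=(s_1,s_2,\ldots)$ of $x$, set
\[
x_n=x+\frac1n\sum_k2^{-k}\,{\rm sgn}\big(d_x(s_k)\big)\,{\bf 1}_{[s_k,1]}\in\DD .
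\]
Then $|d_{x_n}(s_k)|=|d_x(s_k)|+2^{-k}/n$ is strictly decreasing in $k$, and $d_{x_n}$ vanishes at all other times. So $\sigma$ is the only ranking of $x_n$, and $\|Vx_n-V^\sigma x\|\le1/n$. Thus $x_n\to x$ and $Tx_n\to x-V^\sigma x$ uniformly, and hence in $J_1$. By (c) and uniqueness of limits, $V^\sigma x=Vx$. \halmos

\section{Proof of Theorem \ref{main}}\label{pf3}

Let $T$ be the trimmer appropriate to (i), (ii) or (iii). Since $\Delta\III_t(\tau)=\Delta X_{\tau t}/b_t$ and $b_t>0$, the left side of the assertion is $T\III_t$. The right side is $TY$.

The L\'evy measure $\Pi$ of $Y$ has a density, which is zero when $\alpha=2$. For each $k\in\NN$, the jumps of $Y$ of modulus at least $1/k$ are those of a compound Poisson process with L\'evy measure $\Pi$ restricted to $\{|\xi|\ge1/k\}$ \cite[Theorem 19.2]{Sato}. Their moduli are therefore a Poisson number of independent draws from a continuous distribution, and so are a.s.\ distinct. Letting $k\to\infty$, all nonzero jumps of $Y$ have distinct moduli a.s.

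By Corollary \ref{cases}(iv), the Borel map $T$ is a.s.\ $J_1$-continuous at $Y$. The continuous mapping theorem \cite[Theorem 2.7]{Bill} and \eqref{hyp} now give $T\III_t\todr TY$. \halmos

\begin{remark}[Other conventions for signs]
Part (iii) does not depend on how signs are assigned at ties. Take $h(\xi)=\xi$, and let $m(y)$ be the largest tied modulus of a jump of $y$, or $0$ if there is no tie. Suppose a convention removes $w_1+\cdots+w_r$ at time $\tau$, where $w_i$ is any jump in $[0,\tau]$ having the $i$th largest modulus. Its result differs from $Ty$ by at most $2r\,m(y)$, uniformly in $\tau$. If $x$ has no ties and $\|y-x\|<\delta$, then \eqref{order} shows that no point of $F$ is tied for $y$, so $m(y)\le2\eps$. As $m$ is unchanged by time changes, it is $J_1$-continuous at such $x$. Hence $m(\III_t)\to0$ in probability, and the discrepancy vanishes in the limit.

This covers the $r$-fold iterate of the order $1$ trimmer, which BIM also use to describe ${}^{(r)}\wt X$. Indeed, for order $1$ the function $Vy$ jumps only at times $s$ when a new jump takes first place, and then $\Delta(Ty)(s)=Vy(s-)$ is the previous record. So the nonzero jumps of $Ty$ in $[0,\tau]$, counted with multiplicity, are those of $y$ with $Vy(\tau)$ omitted. After $r$ steps, a sum $w_1+\cdots+w_r$ of the above form has been removed.
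\end{remark}

\section{Application to Reinsurance}\label{reins}

As in Section 6 of BIM, let $X$ be the net loss of an insurer whose $r$ largest claims to date are paid by a reinsurer. With initial capital $u$, ruin occurs at time
\[
\theta(u)=\inf\{v>0:{}^{(r,0)}X_v>u\}.
\]
Assume \eqref{hyp} as $t\to\infty$, with $a_t=0$. The supremum is a $J_1$-continuous functional, so Theorem \ref{main}(ii) gives
\[
M_t:=\sup_{0\le\tau\le1}{}^{(r,0)}X_{\tau t}/b_t\ \todr\ M:=\sup_{0\le\tau\le1}{}^{(r,0)}Y_\tau .
\]
By right-continuity, $\{M_t<u\}\subseteq\{\theta(ub_t)>t\}\subseteq\{M_t\le u\}$. Consequently, for each $u>0$ with $\PP(M=u)=0$,
\[
\lim_{t\to\infty}\PP\big(\theta(ub_t)>t\big)=\PP(M\le u).
\]

\end{document}
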